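\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Saturated Kochen-Specker extensions]{Saturated Kochen-Specker extensions
of root systems and of arbitrary finite configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration of projective lines is saturated if each of its tuples of mutually orthogonal
lines can be completed, inside the configuration, to a basis.
Ruuge has found by computer that the root system $E_6$ extends to a saturated Kochen-Specker
configuration of 558 lines.
This paper determines all coordinate fields over which every finite configuration, in every
dimension $d \geqslant 3$, has a finite extension of this kind.
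Among the real algebraic fields they are precisely the totally real ones.
The result covers all root systems and all complex reflection groups of rank at least 3.
On the other hand, $\R^{302}$ contains a finite configuration with no finite saturated extension.
For $E_6$ the smallest saturated extension has exactly 96 lines, and there is a saturated
Kochen-Specker extension with 105 lines. The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out when a finite set of quantum observables can be included
in a finite \emph{saturated} example for the Kochen-Specker theorem \cite{KochenSpecker}.

Let us fix the terminology, following \cite{Ruuge}.
A \emph{configuration} is a set $A$ of projective lines in $\mathcal{H} = \R^d$ or $\C^d$.
We often name a line by a vector spanning it.
A set of mutually orthogonal lines is called \emph{orthogonal}, and it is a \emph{basis} if it has $d$ elements.
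A colouring of $A$ in red and blue is a \emph{good bicolouring} if no two red lines are orthogonal
and every basis contained in $A$ has a red line.
If there is no good bicolouring, $A$ is \emph{non-colourable}.
In that case the measurements of the projectors $P_x$, $x \in A$, cannot be understood as reading off
values fixed in advance. This property passes to every larger configuration.
Finally, $A$ is \emph{saturated} if every orthogonal subset of $A$ lies in a basis contained in $A$.
Physically, each family of compatible tests from $A$ is then a part of a complete measurement from $A$.

A.E.Ruuge \cite{Ruuge} has shown that the lines spanned by the roots of $F_4$, $E_7$, $E_8$, and $H_4$
form saturated non-colourable configurations (see also \cite{Aravind}, \cite{RuugeFVO}, \cite{WaegellAravind},
and \cite{Ruuge2} for another example in dimension 8).
The system $E_6$ is not saturated. For it he constructs a saturated colourable extension of 198 lines
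and a saturated non-colourable extension of 558 lines, both verified by computer.
We know of no smaller ones in the literature.

The existence of a finite saturated extension is not obvious, since the lines added to complete some
tuples may form new incomplete tuples.
For $d = 3$ the completion is forced, and it is finite for algebraic configurations by a theorem of
D.Smith \cite{Smith} on partial Boolean algebras.
In higher dimensions these algebras may be infinite even for rational lines.
This was observed by J.H.Conway and S.Kochen, and it happens for $E_6$ (see \cite{Smith}).
Recently M.Kernaghan \cite{Kernaghan} has computed many completions in $\C^3$,
remarking that he knows no general criterion for their finiteness.

It turns out that there is an arithmetic criterion.
Let $K$ be a subfield of $\R$. A configuration in $\R^d$ (in $\C^d$) is \emph{defined over $K$} if
its lines are spanned by vectors with coordinates in $K$ (in $K(i)$, respectively).
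Call $K$ \emph{tame} if, for every algebraic number which is a sum of squares in $K$,
all Galois conjugates are real and non-negative.
An algebraic field $K$ is tame if and only if it is totally real (consider the numbers $x^2$, $x \in K$).
Purely transcendental extensions of totally real fields are tame as well
(specialize the variables to rational values). The fields $\Q(\sqrt[3]{2})$ and $\R$ are not tame.
We prove the following.

\begin{thm}
\begin{itemize}
\item[(1)]
Let $K$ be tame and $d \geqslant 3$. Every finite configuration over $K$ in $\R^d$ or $\C^d$
is contained in a finite saturated non-colourable configuration over $K$ in the same space.
In particular, such an extension exists for the root lines of every finite real or complex
reflection group of rank at least $3$.

\item[(2)]
Let $K$ be not tame. Then for some $d$ there is a finite configuration over $K$ in $\R^d$
which is contained in no finite saturated configuration, even if the Hilbert space is enlarged.
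For the field of real algebraic numbers one may take $d = 302$.

\item[(3)]
The smallest saturated extension of the $E_6$ configuration, in $\R^6$ or in $\C^6$, has $96$ lines.
There is a saturated non-colourable extension in $\R^6$ with $105$ lines.
\end{itemize}
\end{thm}

The three parts are proved in the next three sections.
The configurations of part (3) are described in theorem 2.

\section{The tame fields.}

For a finite configuration $A$, let $L(A)$ be the smallest set of orthogonal projectors which
contains $1$ and all $P_x$, $x \in A$, and is closed under the operations
\begin{equation*}
P \mapsto 1 - P, \qquad (P, Q) \mapsto P + Q \quad \text{if } PQ = 0.
\end{equation*}
If $Q \leqslant P$ are in $L(A)$, then so is $P - Q = 1 - ((1 - P) + Q)$.
Hence every element of $L(A)$ is an orthogonal sum of \emph{atoms}, i.e. of minimal non-zero elements.

\begin{lem}
A finite configuration $A$ has a finite saturated extension in $\mathcal{H}$ if and only if $L(A)$ is finite.
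If $A$ is defined over $K$, the extension can then be chosen over $K$.
\end{lem}

\begin{proof}
Let $B \supset A$ be finite and saturated. The sums $\sum_{x \in U} P_x$ over the orthogonal sets $U \subset B$
form a finite set closed under both operations. It contains $L(A)$.

Conversely, let $L(A)$ be finite, and let $V_1, \dots, V_n$ be the ranges of its atoms.
We choose a basis $B_j$ of each $V_j$ in such a way that
\begin{equation} \label{generic}
x \in B_l, \quad y \in B_j, \quad l \neq j, \quad x \perp y \quad \Longrightarrow \quad V_l \perp V_j.
\end{equation}
Suppose that $B_1, \dots, B_{j-1}$ are chosen. We require that no $y \in B_j$ is orthogonal to
\begin{itemize}
\item[(a)] a space $V_l$ with $l > j$ and $V_l \not\perp V_j$;
\item[(b)] a line $x \in B_l$ with $l < j$ and $V_l \not\perp V_j$.
\end{itemize}
Each condition excludes a proper subspace of $V_j$. For (b) this follows from (a) at the step $l$.
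The orthonormal bases avoiding finitely many proper subspaces form a non-empty open set.
Indeed, this is trivial if $\dim V_j = 1$. Otherwise, move a fixed basis by the connected group $SO(V_j)$
or $U(V_j)$; each condition is the non-vanishing of a non-zero analytic function on this group.
If $A$ is defined over $K$, then so is $V_j$. Approximating a suitable basis by vectors over $K$
and applying the Gram-Schmidt process without normalization, we obtain $B_j$ over $K$.

Put $B := \cup_j B_j$. Every $P_x$, $x \in A$, is an atom, so $B \supset A$.
Let $U \subset B$ be orthogonal, and pick for each $x \in U$ an index $j$ with $x \in B_j$.
By \eqref{generic}, the different atoms picked are mutually orthogonal.
The complement of their sum is an orthogonal sum of further atoms.
The union of the $B_j$ over all these atoms is a basis containing $U$.
\end{proof}

The next statement may be viewed as an analogue, in all dimensions, of the finiteness theorem of \cite{Smith}.

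\begin{lem}
If $K$ is tame and $A$ is a finite configuration over $K$, then $L(A)$ is finite.
\end{lem}

\begin{proof}
The set $L(A)$ lies in the additive group $G$ generated by $1$ and the $P_x$, $x \in A$.
This is a free abelian group of finite rank. We show that it contains only finitely many orthogonal projectors.

Let $F \subset K$ be the field generated by the real and imaginary parts of the entries of the $P_x$.
The algebraic numbers in $F$ form a number field $k$, which is totally real since $K$ is tame.
Let $R \subset F$ be the $k$-algebra generated by the same real and imaginary parts. We claim that
\begin{itemize}
\item[($*$)] the ring homomorphisms $\sigma : R \to \R$, extended by $\R$-linearity, have no non-zero common
zero in $R \otimes_{\Q} \R$.
\end{itemize}
If $K$ is algebraic, then $R = k$, and ($*$) is just the isomorphism $k \otimes_{\Q} \R \simeq \R^{[k : \Q]}$.

In general, $R \otimes_{\Q} \R$ is the product of the rings $R_{\rho} := R \otimes_{k, \rho} \R$ over the
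embeddings $\rho : k \to \R$. They are integral domains, since $k$ is algebraically closed in $F$.
We use three standard facts (see \cite{BCR}).
An element of a real field which is positive in all orderings is a sum of squares (Artin).
An integral affine variety over a real closed field has a non-singular point over that field if its
function field can be ordered (Artin-Lang).
An integral affine variety over $\R$ with a non-singular real point has a Zariski dense set of real points.

The ordering of $k$ given by $\rho$ extends to $F$. Otherwise, take $t \in k$ which is negative under $\rho$ and
positive under the other embeddings. It is positive in all orderings of $F$, so it is a sum of squares,
and this contradicts tameness.
Let $k_{\rho} \subset \R$ be the real closure of $(k, \rho)$.
The field $F \otimes_k k_{\rho}$ embeds in a real closure of $F$, so it can be ordered.
Therefore $\mathrm{Spec}\, (R \otimes_k k_{\rho})$ has a non-singular point over $k_{\rho}$,
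and the real points of $\mathrm{Spec}\, R_{\rho}$ are Zariski dense. This proves ($*$).

Extend each $\sigma$ to $R[i]$ by $\sigma(i) = i$ and apply it to the entries of matrices.
By ($*$), the resulting linear maps $G \otimes \R \to M_d(\C)$ have zero common kernel,
and the same is true for finitely many of them, $\sigma_1, \dots, \sigma_m$.
Thus the maximum of the operator norms $\| \sigma_j (\cdot) \|$ is a norm on $G \otimes \R$.
Each $\sigma_j$ preserves the equations $P = P^{*} = P^2$.
So all orthogonal projectors in the lattice $G$ lie in the unit ball, and their number is finite.
\end{proof}

It remains to achieve non-colourability. The 31 lines of Conway and Kochen (see \cite{Peres})
form a non-colourable configuration in $\R^3$ defined over $\Q$.
A standard argument (cf. \cite{ZimbaPenrose}) raises the dimension.
Given such a configuration in $\R^d$, take in $\R^{d+1}$ the lines $e_1$, $e_{d+1}$ and one copy of the configuration
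in each of the hyperplanes $e_1^{\perp}$, $e_{d+1}^{\perp}$.
If $e_1$ or $e_{d+1}$ were blue, a good bicolouring would restrict to a good bicolouring of the corresponding copy.
So both are red, which is impossible.
Now adjoin such a rational configuration to $A$ and apply lemmas 2 and 1.
This gives the first assertion of theorem 1(1).

Let $\Q^{\mathrm{tr}}$ be the field of all totally real numbers.
The standard orthonormal coordinates of the real root systems involve only square roots of positive integers and
sines and cosines of rational multiples of $\pi$, so they lie in $\Q^{\mathrm{tr}}$.
By Brauer's theorem \cite{Serre}, any finite group of complex matrices is conjugate to a group
of matrices over a cyclotomic field.
The invariant Hermitian form $\sum_g g^{*} g$ of the latter is positive definite under every embedding of this field.
To find an orthonormal basis for it one needs only square roots of totally positive numbers,
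and these are in $\Q^{\mathrm{tr}}$.
Hence the group is unitarily equivalent to a unitary group over $\Q^{\mathrm{tr}}(i)$, and
the root lines $\mathrm{Im}\, (g - 1)$ of its reflections $g$ are defined over $\Q^{\mathrm{tr}}$.
The proof of theorem 1(1) is complete.

\section{The other fields.}

We shall use saturation only through the following remark.
\begin{itemize}
\item[($**$)]
Let $f_1, \dots, f_4$ and $g_1, \dots, g_4$ be two orthogonal bases of the same subspace.
If a saturated configuration $B$ contains $f_1, \dots, f_4, g_2, g_3, g_4$, then it contains $g_1$.
\end{itemize}
Indeed, complete $f_1, \dots, f_4$ to a basis by a set $U \subset B$.
The only line completing $U \cup \lbrace g_2, g_3, g_4 \rbrace$ to a basis is $g_1$.

The idea is to make ($**$) perform the operation $(x, y, x - y) \mapsto x + y$ in a ring $\Z[\lambda]$,
where $\lambda$ is a rotation of infinite order.
The same operation, which comes from the parallelogram law, underlies Conway's topograph \cite{Conway}.
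The vectors $x$, $y$ have no reason to be orthogonal, so we supply them with additional coordinates.

Let $K$ be not tame. Take an algebraic number $t = t_1^2 + \dots + t_l^2$, $t_j \in K$, having a conjugate
which is negative or non-real. Put $k := \Q(t)$ and $E := k(\sqrt{-t}) \subset \C$.
At least one archimedean place of $k$ splits in $E$.
By Dirichlet's unit theorem, the unit group of $E$ has larger rank than that of $k$.
The kernel of the map $\eta \mapsto \eta / \bar{\eta}$ on the units of $E$ consists of the units of $k$,
so its image has an element $\lambda$ of infinite order. It is an algebraic integer, and $|\lambda| = 1$.

Put $\Lambda := \Z[\lambda]$. The injective additive map
\begin{equation*}
\iota (a + b \sqrt{-t}) := (a, b t_1, \dots, b t_l) \in K^{l+1}, \qquad a, b \in k,
\end{equation*}
satisfies $\iota(x) \cdot \iota(y) = \mathrm{Re}\, (x \bar{y}) \in k$.
Since the squares span $k$ over $\Q$, there is a $\Q$-basis $\theta_1^2, \dots, \theta_r^2$ of $k$ with $\theta_j \in k$.
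Write
\begin{equation} \label{forms}
\iota(x) \cdot \iota(y) = \sum_{j=1}^{r} \theta_j^2 \, b_j(x, y), \qquad x, y \in \Lambda.
\end{equation}
The $b_j$ are symmetric bilinear forms, and $b_j(\lambda x, \lambda y) = b_j(x, y)$.
After dividing the $\theta_j$ by a suitable integer, we may assume that they take integer values.

Let $\| w \|$ be the largest absolute value of a coordinate of $w \in \Lambda$ in the $\Z$-basis
$1, \lambda, \dots, \lambda^{\deg \lambda - 1}$, and put $\Lambda_M := \lbrace w \, | \, \| w \| \leqslant M \rbrace$.
Fix $M \geqslant 2$ with $\lambda \Lambda_1 \subset \Lambda_M$. Fix positive integers $n_j$ such that
\begin{equation} \label{bound}
| b_j(x, y) | \leqslant n_j \qquad \text{for all } x, y \in \Lambda_{\lceil M/2 \rceil}.
\end{equation}
A \emph{lift} of $w \in \Lambda$ is a vector
\begin{equation*}
(\iota(w); \, \theta_1 a_1; \, \dots; \, \theta_r a_r), \qquad a_j \in \lbrace 0, 1, -1 \rbrace^{10 n_j},
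\end{equation*}
in which each $a_j$ has exactly $4 n_j - b_j(w, w)$ non-zero entries.
By \eqref{forms}, all lifts have the same squared length $4 \sum_j n_j \theta_j^2$.
The signed permutations of the entries within each $a_j$ form a finite group $\Gamma$ of isometries.
It acts transitively on the lifts of any given $w$.

\begin{lem}
Suppose that $|b_j(x, x)|$, $|b_j(y, y)|$, $|b_j(x, y)| \leqslant n_j$ for all $j$.
Then there are mutually orthogonal lifts $f_1, f_2, f_3, f_4$ of $x, x, y, y$ and
mutually orthogonal lifts $g_1, g_2, g_3, g_4$ of $x + y$, $x - y$, $0$, $0$ which span the same subspace.
\end{lem}

\begin{proof}
Fix $j$ and write $n = n_j$, $X = b_j(x, x)$, $Y = b_j(y, y)$, $Z = b_j(x, y)$, $Z^{\pm} = \max (\pm Z, 0)$.
Let $\varepsilon_1, \dots, \varepsilon_4$ be the standard basis of $\Z^4$.
Form a matrix with four rows whose columns are the vectors $\varepsilon_{\mu} \pm \varepsilon_{\nu}$,
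taken with the following non-negative multiplicities:
\begin{equation*}
\begin{array}{c|cccc}
\mu \nu & 12 & 34 & 13 \text{ and } 24 & 14 \text{ and } 23 \\ \hline
\varepsilon_{\mu} + \varepsilon_{\nu} & n - X & n - Y & Z^{-} & n - Z^{+} \\
\varepsilon_{\mu} - \varepsilon_{\nu} & n & n & Z^{+} & n - Z^{-}
\end{array}
\end{equation*}
There are $8n - X - Y \leqslant 10 n$ columns. Add zero columns to make their number $10 n$.
Put $(w_1, \dots, w_4) := (x, x, y, y)$. The table shows that the rows $a^{(1)}, \dots, a^{(4)}$ satisfy
\begin{equation} \label{gram}
a^{(\mu)} \cdot a^{(\nu)} + b_j(w_{\mu}, w_{\nu}) = 4 n \, \delta_{\mu \nu}.
\end{equation}
Use these rows as the $j$-th components of $f_1, \dots, f_4$.
By \eqref{forms} and \eqref{gram} we obtain mutually orthogonal lifts of $x, x, y, y$. Now put
\begin{align*}
g_1 &:= (f_1 + f_2 + f_3 + f_4)/2, & g_2 &:= (f_1 + f_2 - f_3 - f_4)/2, \\
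g_3 &:= (f_1 - f_2 + f_3 - f_4)/2, & g_4 &:= (f_1 - f_2 - f_3 + f_4)/2.
\end{align*}
This transformation is orthogonal. It takes $(x, x, y, y)$ to $(x + y, x - y, 0, 0)$,
and each column $\varepsilon_{\mu} \pm \varepsilon_{\nu}$ to a column with entries $0, \pm 1$.
It also preserves \eqref{gram}, by bilinearity, so the new rows have the required numbers of non-zero entries.
\end{proof}

Let $A$ consist of the lines spanned by the lifts of the elements of $\Lambda_1$.
It is finite and defined over $K$.
Let $B \supset A$ be a saturated configuration in any finite-dimensional real or complex Hilbert space containing $A$.
Say that $w \in \Lambda$ is \emph{present} if all its lifts span lines of $B$.
We claim that all elements of $\lambda^m \Lambda_1$ are present, for every $m \geqslant 0$.

This is true for $m = 0$. Assume it for some $m$.
Let us show by induction on $\| z \|$ that $\lambda^m z$ is present for every $z \in \Lambda_M$.
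If $\| z \| \geqslant 2$, round the coordinates of $z/2$ up and down to obtain $x$ and $y$. Then
\begin{equation*}
z = x + y, \qquad x - y \in \Lambda_1, \qquad \| x \|, \| y \| \leqslant \lceil \| z \| / 2 \rceil < \| z \|.
\end{equation*}
Hence $\lambda^m x$, $\lambda^m y$, $\lambda^m (x - y)$, and $0$ are present.
By \eqref{bound} and the invariance of the $b_j$, lemma 3 applies to $\lambda^m x$, $\lambda^m y$.
Acting on its eight vectors by $\Gamma$, we can make $g_1$ any prescribed lift of $\lambda^m z$.
By ($**$), $\lambda^m z$ is present.
Since $\lambda^{m+1} \Lambda_1 \subset \lambda^m \Lambda_M$, the claim follows.

In particular, all $\lambda^m$ are present. They have lifts, because $b_j(\lambda^m, \lambda^m) = b_j(1, 1)$.
These lifts are infinitely many different real vectors of the same length. Therefore $B$ is infinite.

Let us give an explicit example. Put $c := (1 - \sqrt{13})/2$, and let $\lambda + \lambda^{-1} = c$. Then
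\begin{equation*}
\lambda^4 = \lambda^3 + \lambda^2 + \lambda - 1.
\end{equation*}
Since $-2 < c < 0$, we have $|\lambda| = 1$ and $\deg \lambda = 4$.
The conjugate of $c$ exceeds $2$, so $\lambda$ is not a root of unity.
Multiplication by $\lambda$ sends $(w_0, w_1, w_2, w_3)$ to $(-w_3, w_0 + w_3, w_1 + w_3, w_2 + w_3)$,
so we may take $M = 2$.
The argument above uses only that $\iota$ is additive and injective and that \eqref{forms} holds with
invariant integer forms. Take $\iota(w) := \sqrt{2}\, w \in \C = \R^2$, $\theta_1 := 1$, $\theta_2 := \sqrt{-c}$.
For $m = 0, 1, 2, 3$ the numbers $2 \, \mathrm{Re}\, \lambda^m$ are $2$, $c$, $1 + c$, $3 + c$.
Thus $b_1$ and $b_2$ are given by the symmetric Toeplitz matrices with first rows
$(2, 0, 1, 3)$ and $(0, -1, -1, -1)$.
Summing the absolute values of their entries, we see that \eqref{bound} holds with $n_1 = 18$, $n_2 = 12$.
The dimension is $2 + 180 + 120 = 302$. This proves theorem 1(2).

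\section{The root system $E_6$.}

Here a general existence theorem is not enough, since we want few lines.
As in \cite{Ruuge}, we add lines in the 45 planes orthogonal to the 4-tuples of mutually orthogonal roots.
The 198 lines of \cite{Ruuge} are the 36 root lines, the 27 weights, and the 135 partners defined below.
It turns out that ten of the weights suffice.

Write $(x; h)$ for the vector $(x_1, \dots, x_5, h/\sqrt{3}) \in \R^6$, so that the scalar product is
$x \cdot x' + h h'/3$. Abbreviate $(x; 0)$ to $x$.
Let $\delta$ run over the 16 vectors in $\lbrace \pm 1 \rbrace^5$ with $\prod_i \delta_i = 1$.
The roots of $E_6$ are $\pm e_i \pm e_j$ and $\pm \frac{1}{2} (\delta; 3)$.
Denote the set of their 36 lines by $A$. The Weyl group $W$ permutes the 27 \emph{weights}
\begin{equation*}
p := (0; -2), \qquad s_i^{\sigma} := (\sigma e_i; 1), \qquad q_{\delta} := \tfrac{1}{2} (\delta; -1),
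\end{equation*}
where $1 \leqslant i \leqslant 5$ and $\sigma = \pm$. There are 45 triples of weights with zero sum.
They are $\lbrace p, s_i^{+}, s_i^{-} \rbrace$ and $\lbrace s_i^{\sigma}, q_{\delta}, q_{\delta'} \rbrace$, where
$\delta_i = \delta'_i = -\sigma$ and $\delta'_j = -\delta_j$ for $j \neq i$.
In this section a \emph{weight plane} is the span of such a triple.
Each weight $s$ lies in five triples. The line orthogonal to $s$ in one of the five weight planes is called a
\emph{partner} of $s$. For example, the partners of $p$ are $e_1, \dots, e_5$.

It is classical that $W$ is transitive on the pairs consisting of a weight and a triple containing it.
So it is enough to check the following facts for $p$ and for the plane
$\Pi_i := \mathrm{span}\, (p, e_i)$, where they are immediate from the coordinates.
\begin{itemize}
\item[(a)] Weights have squared length $4/3$. Two different weights have scalar product $-2/3$ if they lie
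in a common triple, and $1/3$ otherwise.
\item[(b)] A weight plane contains no roots and exactly three weights.
Two different weight planes meet in zero or in the line of a weight.
\item[(c)] The roots orthogonal to a weight $s$, together with its five partners, form a configuration $B_5(s)$
of type $B_5$. The partners are its coordinate axes.
\item[(d)] The roots orthogonal to a weight plane $\Pi$ form a system of type $D_4$.
Its 12 lines split into three bases of $\Pi^{\perp}$.
A root orthogonal to a partner lying in $\Pi$ is orthogonal to $\Pi$.
\end{itemize}
The roots orthogonal to a given root form a system $A_5$, in which orthogonal sets of lines have at most three elements
and are conjugate if they have the same size.
Hence $W$ is transitive on the orthogonal subsets of $A$ of each size, this size is at most 4, and by (d):
\begin{itemize}
\item[(e)] Every orthogonal subset of $A$ is orthogonal to some weight plane.
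\end{itemize}

Let us describe the configurations. Let $S$ consist of the ten lines $s_i^{\sigma}$.
The partner of $s_i^{\sigma}$ in $\Pi_i$ is $u_i^{\sigma} := (\sigma e_i; -3)$.
Its other four partners form a set $G_i^{\sigma}$. They are spanned by the vectors $(x; 0)$ having $x_i = 0$
and four entries $\pm 1$ with product $-\sigma$. Put
\begin{equation*}
C := A \cup \bigcup_{i, \sigma} \big( \lbrace s_i^{\sigma}, u_i^{\sigma} \rbrace \cup G_i^{\sigma} \big),
\qquad |C| = 36 + 10 \cdot 6 = 96.
\end{equation*}
Next, let $\beta := (3 + \sqrt{13})/2$, so that $2/\beta = \sqrt{13} - 3$. Let $Y$ consist of the five lines
\begin{align*}
y_1 &:= (1, \beta, \beta, 0, 0; \, 3), & y_1' &:= (1, -2/\beta, -2/\beta, 0, 0; \, 3), \\
y_2 &:= (1, 1/\beta, 1/\beta, 0, 0; \, -3), & y_2' &:= (1, -2\beta, -2\beta, 0, 0; \, -3), \\
y_3 &:= (\sqrt{13}, -1, -1, 0, 0; \, 3). &&
\end{align*}
For $j = 2, 3$ the lines $y_3$, $s_j^{+}$, $e_4 + e_5$, $e_4 - e_5$ are mutually orthogonal.
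Let $Q_j$ be the orthogonal complement of their span.
The planes $Q_2$ and $Q_3$ are not orthogonal, since they lie in a common 3-dimensional space.
As in lemma 1, choose bases $Z_2$ of $Q_2$ and $Z_3$ of $Q_3$, consisting of four new lines, such that
no line of $Z_2$ is orthogonal to a line of $Z_3$, and a line of $C \cup Y$ is orthogonal to a line of $Z_j$ only
if it is orthogonal to $Q_j$. At each step this excludes finitely many choices. Put
\begin{equation*}
\wh{C} := C \cup Y \cup Z_2 \cup Z_3, \qquad |\wh{C}| = 96 + 5 + 4 = 105.
\end{equation*}

\begin{thm}
\begin{itemize}
\item[(1)] Every saturated configuration $B \supset A$ in $\R^6$ or $\C^6$ has at least $96$ lines.
In any good bicolouring of $B$, all roots are blue and all weights belonging to $B$ are red.
\item[(2)] The configuration $C$ is saturated. It has exactly one good bicolouring, with $S$ as the set of red lines.
\item[(3)] The configuration $\wh{C}$ is saturated and non-colourable.
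\end{itemize}
\end{thm}

\begin{proof}
(1) Let $\Pi$ be a weight plane (complexified, if we work in $\C^6$).
Since $A$ contains a basis of $\Pi^{\perp}$, the configuration $B$ contains a basis of $\Pi$.
For the same reason, together with any line of $\Pi$ it contains the orthogonal line of $\Pi$.
Suppose that $B$ contains $w$ weights, and that $m$ weight planes contain none of them.
Then $B$ contains the $5w$ partners of these weights, which are not weights by (a),
and two more lines in each of the $m$ planes. All these lines are different by (b), so
\begin{equation*}
|B| \geqslant 36 + 6w + 2m.
\end{equation*}
This is at least 96 if $w \geqslant 10$. Suppose that $w \leqslant 9$.
Let $w_{\Pi}$ be the number of weights of $B$ in $\Pi$, and put $e := \sum_{\Pi} \max (w_{\Pi} - 1, 0)$.
Then $45 - m + e = 5w$.
By deleting at most $e$ of the $w$ weights, we can ensure that no two of the others lie in a common triple.
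By (a), the Gram matrix of the remaining weights is $I + J/3$, where $J$ is the matrix of ones.
It is non-singular, so $w - e \leqslant 6$.
Therefore $m \geqslant 39 - 4w$ and $|B| \geqslant 114 - 2w \geqslant 96$.

Now take a good bicolouring of $B$, and suppose that $A$ has $N > 0$ red lines. Let $\alpha$ be one of them.
If $\alpha \perp \Pi$, then a basis of $\Pi$ in $B$ is blue. So each of the three bases in (d) has
exactly one red line.
In $E_6$ a root line is non-orthogonal to 20 others, and in $D_4$ to 8 others.
The group $W$ is transitive on root lines and on pairs of non-orthogonal root lines.
Hence a root line is orthogonal to $45 \cdot 12/36 = 15$ weight planes, and such a pair is orthogonal to
$45 \cdot 12 \cdot 8/(36 \cdot 20) = 6$ of them.
Counting the pairs consisting of a weight plane $\Pi \perp \alpha$ and another red root line orthogonal to $\Pi$,
we get $6(N - 1) = 15 \cdot 2$, i.e. $N = 6$.

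Choose red roots $\alpha_1, \dots, \alpha_6$ with $\alpha_1 \cdot \alpha_j = 1$ for $j > 1$.
All their mutual scalar products are $\pm 1$.
If, say, $\alpha_2 \cdot \alpha_3 = -1$, then $\alpha_1 = \alpha_2 + \alpha_3$, and $\alpha_1 \cdot \alpha_4$ is even,
which is false. So the Gram matrix is $I + J$, with determinant 7.
But a sublattice of full rank in the $E_6$ lattice has determinant equal to 3 times a square.
Therefore all roots are blue.
If a weight in $B$ were blue, each of its five partners would be red, since it forms a basis with this weight
and four roots. This is impossible, because the partners are mutually orthogonal.

(2) A configuration of type $B_n$ is saturated: given an orthogonal set, add $e_i \mp e_j$ for each
member $e_i \pm e_j$, and then add the axes of the unused coordinates.
Let $U \subset C$ be orthogonal. We show that it lies in a basis of $C$ which meets $S$.

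If $U \subset A$, then $U \subset B_5(s)$ for some $s \in S$, by (e) and because every triple meets $S$.
Complete $U$ in $B_5(s) \subset C$ and add $s$.

For the other case, note the following.
Among the 20 lines $s_i^{\sigma}$, $u_i^{\sigma}$ the only orthogonal pairs are
$\lbrace s_i^{\sigma}, u_i^{\sigma} \rbrace$.
These two lines are orthogonal to a line of $G_j^{\tau}$ only if $j = i$.
Lines of $G_i^{\sigma}$ and $G_j^{\tau}$ are orthogonal only if $(i, \sigma) = (j, \tau)$:
for $i \neq j$ the scalar product is odd, and for $i = j$ orthogonal vectors differ in two signs.
Hence $U \setminus A \subset \lbrace s_i^{\sigma}, u_i^{\sigma} \rbrace \cup G_i^{\tau}$ for some $i, \sigma, \tau$.
If we can take $\tau = \sigma$, then $U \subset \lbrace s_i^{\sigma} \rbrace \cup B_5(s_i^{\sigma})$ by (d),
and we finish as before.
Otherwise $U$ meets both $\lbrace s_i^{\sigma}, u_i^{\sigma} \rbrace$ and $G_i^{-\sigma}$.
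By (d), its roots are orthogonal to $s_i^{+}$ and $s_i^{-}$, and so to $\Pi_i$.
The roots in $\Pi_i^{\perp}$ together with $G_i^{-\sigma}$ form a configuration of type $B_4$.
Complete $U \cap \Pi_i^{\perp}$ there and add $s_i^{\sigma}$, $u_i^{\sigma}$.

Thus $C$ is saturated, and each of its bases meets $S$.
No two lines of $S$ are orthogonal, so $S$ is the red set of a good bicolouring. By (1), there is no other.

(3) A direct calculation shows that the orthogonal pairs in $Y$ are exactly $\lbrace y_1, y_1' \rbrace$,
$\lbrace y_2, y_2' \rbrace$, and the pairs in $\lbrace y_1, y_2, y_3 \rbrace$. Put $f := e_2 + e_3$ and
\begin{equation*}
V_1 := \mathrm{span}\, (u_1^{-}, f), \quad V_2 := \mathrm{span}\, (u_1^{+}, f), \quad
T := \mathrm{span}\, (s_1^{+}, u_1^{+}, f).
\end{equation*}
The spanning sets shown are orthogonal subsets of $C$.
The pair $\lbrace y_a, y_a' \rbrace$ is another basis of $V_a \subset T$ $(a = 1, 2)$, and
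$\lbrace y_1, y_2, y_3 \rbrace$ is another basis of $T$.

The lines of $C$ have rational coordinates $(x; h)$, while $\beta$ is irrational.
So a line of $C$ orthogonal to $y_a$ or $y_a'$ is orthogonal to $V_a$.
Likewise, a line of $C$ orthogonal to $y_3$ has $x_1 = 0$ and $h = x_2 + x_3$.
From the list of lines of $C$, it is either $s_2^{+}$, or $s_3^{+}$, or it has $h = 0$ and lies in $T^{\perp}$.

Next, the only lines of $C \cup Y$ in $Q_j^{\perp}$ are $y_3$, $s_j^{+}$, $e_4 \pm e_5$.
Indeed, let $j = 2$ (the case $j = 3$ is symmetric), and consider a vector
$\mu y_3 + \nu s_2^{+} + (0, 0, 0, x_4, x_5; 0)$.
If it represents a line of $Y$, then $x_2 = x_3$ and $x_4 = x_5 = 0$, which gives $y_3$.
If it is rational, then $x_1 = \sqrt{13} \mu$ and $x_3 = -\mu$ force $\mu = 0$.
The lines of $C$ with $x_1 = x_3 = 0$ and $h = x_2$ are $s_2^{+}$ and $e_4 \pm e_5$.

Let $U \subset \wh{C}$ be orthogonal. If $U$ meets $Z_j$, it lies in the basis
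\begin{equation} \label{basis}
Z_j \cup \lbrace y_3, s_j^{+}, e_4 + e_5, e_4 - e_5 \rbrace.
\end{equation}
Otherwise, put $U_0 := U \cap C$ and $U_1 := U \cap Y$. By (2), we may assume that $U_1$ is not empty.

If $U_1 \subset \lbrace y_a, y_a' \rbrace$, then $U_0 \perp V_a$.
Complete $U_0$ together with the old basis of $V_a$ to a basis in $C$,
and replace the old basis of $V_a$ by $y_a, y_a'$.
In the remaining cases $U_1 \subset \lbrace y_1, y_2, y_3 \rbrace$, and either $|U_1| \geqslant 2$ or
$U_1 = \lbrace y_3 \rbrace$.
If $U_0 \perp T$, make the same replacement in $T$.
This covers $|U_1| \geqslant 2$, since $V_1 + V_2 = V_a + \R y_3 = T$.
We are left with $U_1 = \lbrace y_3 \rbrace$ and $s_j^{+} \in U_0$ for $j = 2$ or $3$.
The other lines of $U_0$ are then orthogonal to $T$ and to $s_j^{+}$, so they lie in $\mathrm{span}\, (e_4, e_5)$.
Hence $U$ is contained in \eqref{basis}. This proves that $\wh{C}$ is saturated.

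Finally, consider the basis
\begin{equation*}
\lbrace y_1, \, y_2, \, y_3, \, e_2 - e_3, \, e_4 + e_5, \, e_4 - e_5 \rbrace.
\end{equation*}
In a good bicolouring its three roots would be blue, by (1).
The lines $y_1$, $y_2$, $y_3$ would be blue as well, being orthogonal to the red lines
$s_1^{-}$, $s_1^{+}$, $s_2^{+}$, respectively. Therefore $\wh{C}$ is non-colourable.
\end{proof}

\section{Discussion.}

The set $L(A)$ is the suborthoalgebra generated by $A$ in the orthoalgebra $\mathbb{L}(\mathcal{H})$ of all subspaces,
with the orthogonal sum as the partial operation.
It is noted in \cite{Ruuge} that a finite saturated configuration generates a finite suborthoalgebra.
Lemma 1 supplies the converse, up to an extension of the configuration.
In this language, theorem 1 says that finitely many lines over $K$ generate a finite suborthoalgebra,
in all dimensions, if and only if $K$ is tame.
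In particular, $\mathbb{L}(\R^{302})$ has a finitely generated infinite suborthoalgebra.

This should be compared with the infinite partial Boolean algebras discussed in \cite{Smith}.
There one is also allowed to multiply commuting projectors, and rational generators suffice.
By lemma 2, orthogonal sums and complements alone never produce an infinite set from finitely many rational lines.

Two numerical questions remain open.
We have not tried to optimize the dimension 302, and we do not know the least dimension in which a finite configuration
can fail to have a finite saturated extension.
We also do not claim that 105 is optimal. By theorem 2, the smallest saturated non-colourable extension of $E_6$
has between 96 and 105 lines.

\end{document}
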